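\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Branch curves of germs of finite morphisms]{On branch curves of germs of finite morphisms of smooth surfaces and log canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every plane curve singularity is the branch curve of a germ of a finite morphism of smooth surfaces, and that the exact upper bound for the amount of branching is the log canonical threshold. More generally, a germ of a surface pair with arbitrary real coefficients is Kawamata log terminal if and only if its boundary is dominated by the normalized discriminant of a smooth cover. A singular curve is shown to be the branch curve of infinitely many germs with primitive monodromy group if and only if it is not equisingular to a quasi-homogeneous curve.
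\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $F:(U,o')\to (V,o)$ be a finite holomorphic map of degree $d$ between germs of smooth complex surfaces (for short, a {\it germ of a cover}). Let $R$ be the divisor of its Jacobian, $B=F(R_{red})=B_1\cup\dots\cup B_r$ its branch curve, and $G_F\subset\mathbb S_d$ its monodromy group. We call
$$\Delta_F=\frac1d\,F_*R=\sum_{i=1}^r\delta_i(F)B_i$$
the {\it normalized discriminant} of $F$. Thus the monodromy of a small loop around $B_i$ has $(1-\delta_i(F))d$ cycles. The same formula defines $\Delta_F$ when the target is only normal.

Every transitive permutation representation of $\pi_1(V\setminus B)$ defines a normal cover of $V$, but as a rule this cover is singular. So the existence problem for germs of covers consists in deciding which curves $B$ admit a {\it smooth} cover, and with what branching and monodromy.

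The Galois germs are the quotient maps of the reflection groups of Shephard and Todd \cite{ST}, and their branch curves have $ADE$ types (see \cite{Ku1}). Kulikov classified the four-sheeted germs and listed their branch curves in \cite{Ku1}. In \cite{Ku2} and \cite{Ku3} he described the germs branched along $ADE$ curves in terms of Belyi functions. Generic covers branched along the curves $u^n=v^m$ were studied in \cite{MP} and \cite{Ku4}. For fixed $B$ and $d$ the number of germs is finite, up to equivalence \cite{J}.

In the classifications just mentioned, either the degree is small or the curve is of quasi-homogeneous type. In this article we impose no restrictions on the curve.

\begin{thm}\label{exist}
Every reduced curve germ $(B,o)\subset(\mathbb C^2,o)$ is the branch curve of germs of covers of arbitrarily large degree.
\end{thm}

In particular, every algebraic link is the branch set of a covering of $S^3$ by $S^3$. Such coverings were studied for some classes of links, including two-bridge links and torus knots, in \cite{Fox}, \cite{Bu} and \cite{GH}. Theorem \ref{exist} has no analogue in higher dimensions: the complement of an isolated hypersurface singularity in $\mathbb C^n$, $n\geq3$, has cyclic local fundamental group, so all the nontrivial covers are singular.

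The main result of the article gives the exact bound for the branching. Recall that a germ of a surface pair with coefficients of the form $1-1/m$ is Kawamata log terminal (klt) if and only if it is the quotient of a smooth germ by a finite group. If non-Galois covers are allowed, this characterization extends to all coefficients.

\begin{thm}\label{main}
Let $(Y,o)$ be a germ of a normal surface and $\Delta$ an effective $\mathbb R$-divisor on it. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] the pair $(Y,\Delta)$ is klt;
\item[$(ii)$] there is a finite morphism $F:(\mathbb C^2,0)\to (Y,o)$ with $\Delta_F\geq\Delta$;
\item[$(iii)$] there is a finite morphism $F:(\mathbb C^2,0)\to (Y,o)$ with $\Delta_F\geq\Delta$ and $\Supp\Delta_F=\Supp\Delta$.
\end{itemize}
\end{thm}

The implication $(ii)\Rightarrow(i)$ follows from an argument of Fujino and Gongyo \cite[Lemma 1.1]{FG}. The new assertion is $(i)\Rightarrow(iii)$. Applying the theorem to the multiples of $B$, we obtain

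\begin{cor}\label{lct}
For every reduced plane curve germ $B$,
$$\lct(B)=\sup_F\,\min_i\,\delta_i(F),$$
where $F$ runs over the germs of covers with branch curve $B$. The supremum is not attained.
\end{cor}

The degrees of our covers are as small as their normalized discriminants permit. The relevant invariant is the normalized volume $\nvol$ of \cite{Li}, which is recalled in Subsection \ref{discr}.

\begin{thm}\label{degree}
Every germ of a cover satisfies $\deg F\cdot\nvol(V,\Delta_F)\geq4$. The germs in Theorem \ref{exist}, and those in Theorem \ref{main}$(iii)$ for smooth $Y$, can be chosen so that equality holds.
\end{thm}

The covers used in the proofs of these theorems need not have primitive monodromy groups. Primitive groups distinguish the curves of quasi-homogeneous type from all the others.

\begin{thm}\label{prim}
Let $(B,o)$ be a singular reduced plane curve germ.
\begin{itemize}
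\item[$(i)$] If $B$ is equisingular to a quasi-homogeneous curve with coprime weights $a,b$, then every germ of a cover with branch curve $B$ and primitive monodromy group has degree at most $ab$.
\item[$(ii)$] If $B$ is not equisingular to a quasi-homogeneous curve, then it is the branch curve of germs of covers of arbitrarily large degree $d$ with $G_F\supset\mathbb A_d$.
\end{itemize}
\end{thm}

It is shown in \cite{Ku1} that the alternating groups of odd degree are monodromy groups of germs and that $\mathbb A_4$ is not. In Proposition \ref{alt} we show that $\mathbb A_4$ is the only exception.

Theorem \ref{main} determines the divisors lying below normalized discriminants. It does not determine the discriminants themselves, and the following problem is left open.

\begin{prob}
For a given curve germ $B$, describe the closure in $\mathbb R^r$ of the set of vectors $(\delta_1(F),\dots,\delta_r(F))$.
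\end{prob}

Section 1 contains the facts about log discrepancies, weighted blowups and rational functions that we need. Theorems \ref{exist}--\ref{degree} are proved in Section 2. There we start with a homogeneous map and alter it near each critical line so that the line is sent onto a prescribed branch of $B$, while the source stays smooth. Section 3 deals with monodromy groups.

\section{Definitions and auxiliary results}

\subsection{Log discrepancies of normalized discriminants.}\label{discr}
We use the terminology of \cite{KM}. For a prime divisor $E$ over $Y$, denote by $A_\Delta(E)$ its log discrepancy with respect to $(Y,\Delta)$, and write $A(E)$ if $\Delta=0$. The pair is klt (resp., log canonical) if $K_Y+\Delta$ is $\mathbb R$-Cartier and all $A_\Delta(E)$ are positive (resp., non-negative).

If a germ of a surface pair $(Y,\Delta)$ with $\Delta\geq0$ is klt, then $Y$ is the quotient of a smooth germ by a finite group acting freely outside the origin. In particular, $Y$ is $\mathbb Q$-factorial \cite[Chapter 4]{KM}.

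The next lemma is the computation made in the proof of \cite[Lemma 1.1]{FG}.

\begin{lem}\label{average}
Let $F:(U,o')\to(Y,o)$ be a finite morphism of degree $d$, where $U$ is smooth and $Y$ is normal. Let $E$ be a prime divisor over $Y$, and let $E_j$ be the prime divisors over $U$ lying over $E$, with ramification indices $e_j$ and degrees $f_j$ over $E$. Then $K_Y+\Delta_F$ is $\mathbb Q$-Cartier and
\begin{equation}\label{av}
A_{\Delta_F}(E)=\sum_j\frac{e_jf_j}{d}\cdot\frac{A(E_j)}{e_j}.
\end{equation}
In particular, $(Y,\Delta_F)$ is klt.
\end{lem}
\proof Let $\varpi$ be a nonzero meromorphic $2$-form on $Y$, and write $F^*\varpi=J\,dz\wedge dw$. The norm $N(J)$ has divisor $d(\operatorname{div}\varpi+\Delta_F)$. This gives the first assertion and the equality
$$A_{\Delta_F}(E)=1+\ord_E\varpi-\tfrac1d\ord_EN(J).$$
We have
$$e_j(1+\ord_E\varpi)=1+\ord_{E_j}F^*\varpi=A(E_j)+\ord_{E_j}J.$$
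Multiply by $f_j$ and sum over $j$. Since $\sum e_jf_j=d$ and $\sum f_j\ord_{E_j}J=\ord_EN(J)$, we get (\ref{av}). \qed

\medskip
For a prime divisor $E$ over the point $o\in V$, put $\mathfrak a_m=\{h\in\mathcal O_{V,o}\mid\ord_Eh\geq m\}$ and
$$\vol(E)=\lim_{m\to\infty}\frac{2\dim\mathcal O_{V,o}/\mathfrak a_m}{m^2},\qquad \nvol(V,\Delta)=\inf_EA_\Delta(E)^2\vol(E).$$

\begin{lem}\label{volume}
If $F$ is a germ of a cover of degree $d$, then $\nvol(V,\Delta_F)\geq4/d$.
\end{lem}
\proof Fix $E$. By (\ref{av}), $A(E_j)/e_j\leq A_{\Delta_F}(E)$ for some $j$. Hence the ideal $\mathfrak b=\mathfrak a_m\mathcal O_{U,o'}$ satisfies $\lct(\mathfrak b)\leq A_{\Delta_F}(E)/m$. By \cite{dFEM}, an ideal $\mathfrak b$ of finite colength on a smooth surface germ has colength at least $2/\lct(\mathfrak b)^2$. Since $F$ is flat, the colength of $\mathfrak b$ is $d$ times that of $\mathfrak a_m$. Therefore $d\vol(E)\geq4/A_{\Delta_F}(E)^2$. \qed

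\subsection{Weighted charts.}\label{charts}
Fix coordinates $u,v$ in $(V,o)$ and coprime positive integers $a,b$. Let $\mathbb C^*$ act by $t\cdot(u,v)=(t^au,t^bv)$. Its orbits in $\mathbb C^2\setminus o$ are the fibres of the map
$$\xi=u^b/v^a:\mathbb C^2\setminus o\to\mathbb P^1.$$
We identify this $\mathbb P^1$ with the exceptional curve $E_{a,b}$ of the weighted blowup. Put
$$m_0=b,\qquad m_\infty=a,\qquad m_c=1\ \text{ for } c\neq0,\infty.$$
The weighted blowup is singular at $c$ if and only if $m_c>1$. Define
$$\pi_c(t,y)=t\cdot(c^{1/b}+y,\,1)\ \text{ for }c\neq\infty,\qquad \pi_\infty(t,y)=t\cdot(1,y).$$
For small $\rho$, the map $\pi_c$ is an unramified cyclic cover of degree $m_c$ from $\{t\neq0,\ |y|<\rho\}$ onto $\xi^{-1}(\Omega_c)$, where $\Omega_c$ is a disc around $c$. Its deck transformations multiply $t$ by the $m_c$-th roots of unity. The Jacobian of $\pi_c$ is $t^{a+b-1}$ times a unit.

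Let $B=B_1\cup\dots\cup B_r$ be a reduced curve germ, and let $h_i=0$ be an equation of the branch $B_i$. Since $h_i$ is irreducible, its initial form is, up to a constant factor, one of
$$u^{\omega_i},\qquad v^{\omega_i},\qquad (u^b-cv^a)^{\omega_i}\quad(c\neq0,\infty).$$
We put $c_i=0$, $\infty$ or $c$, respectively, and call $c_i$ the {\it direction} of $B_i$. Let $\Sigma=\{c_1,\dots,c_r\}$. The weighted order of $h_i$ is $ab\,\omega_i/m_{c_i}$. So for $\Delta=\sum\delta_iB_i$ we have
\begin{equation}\label{Aab}
A_\Delta(E_{a,b})=a+b-ab\sum_i\frac{\delta_i\omega_i}{m_{c_i}},\qquad \vol(E_{a,b})=\frac1{ab}.
\end{equation}

The strict transform $\widetilde B_i$ of $B_i$ under $\pi_{c_i}$ meets $\{t=0\}$ only at the origin, with multiplicity $\omega_i$. It is therefore given by $\omega_i$ distinct convergent Puiseux series $y=\eta(t)$ with $\eta(0)=0$. We call them the {\it roots} of $B_i$. The roots of one branch are obtained from each other by conjugation and by deck transformations, so they involve the same exponents. Denote by $k_0$ the least common denominator of the exponents of all roots of all branches. If $k_0$ divides $k$, then $\eta(s^k)$ is a power series in $s^{k/k_0}$, which we denote by $\widetilde\eta(s)$.

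\begin{lem}\label{weights}
Suppose that $B$ is neither smooth nor a node, and that $(V,\sum\delta_iB_i)$ is klt, where $\delta_i\geq0$. Then there are coordinates, weights $a,b$, and real numbers $\delta_i^*>\delta_i$ such that the numbers
$$\lambda_i=\frac{\delta^*_i\omega_i}{m_{c_i}},\qquad \lambda(c)=\sum_{c_i=c}\lambda_i$$
satisfy
\begin{equation}\label{ineq}
\lambda(c)\leq\frac1{m_c},\qquad \sum_{c\in\Sigma}\lambda(c)=\frac1a+\frac1b<\sum_{c\in\Sigma}\frac1{m_c}.
\end{equation}
\end{lem}
\proof Fix a small $\varepsilon>0$. Among the log canonical divisors $\Delta^*=\sum\delta_i^*B_i$ with $\delta_i^*\geq\delta_i+\varepsilon$, take one with maximal $\sum\delta_i^*$. Let $\widetilde V\to V$ be the minimal sequence of blowups making the total transform of $B$ a divisor with normal crossings, and write the pullback of $K_V+\Delta^*$ as $K_{\widetilde V}+\Theta$. The coefficients of $\Theta$ are at most $1$.

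Some exceptional curve has coefficient $1$. Otherwise all $\delta_i^*$ would equal $1$ by maximality, and the first exceptional curve would have coefficient $\operatorname{mult}_oB-1\geq1$.

If an exceptional curve has coefficient $1$, then by adjunction the coefficients of its neighbours add up to $2$. So either it has at least three neighbours, or it has exactly two and both have coefficient $1$. The exceptional set is connected, and by minimality the last exceptional curve has at least three neighbours. Hence there is an exceptional curve $E$ which has coefficient $1$ and at least three neighbours.

The curve $E$ computes the minimal log discrepancy of $(V,\Delta^*)$ at $o$, which is $0$. By Kawakita's theorem \cite{Ka}, every divisor computing the minimal log discrepancy of a log canonical pair at a smooth point of a surface is obtained by a weighted blowup. (To be in the algebraic setting of \cite{Ka}, replace the $h_i$ by Taylor polynomials of high order; this does not change the resolution.) Thus $E=E_{a,b}$ in suitable coordinates, and the equality in (\ref{ineq}) follows from (\ref{Aab}).

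The pullback of $K_V+\Delta^*$ by $\pi_c$ is $K+\{t=0\}+\sum_{c_i=c}\delta^*_i\widetilde B_i$, and it is log canonical. By adjunction to $\{t=0\}$ we get $\sum_{c_i=c}\delta_i^*\omega_i\leq1$, which is the first inequality in (\ref{ineq}).

Finally, put $\Sigma^*=\Sigma\cup\{c\mid m_c>1\}$. Contracting all exceptional curves other than $E$ gives the weighted blowup. The components of the total transform other than $E$ form at least three connected curves, meeting $E$ at distinct points. If such a curve contains a branch of $B$, the point belongs to $\Sigma$. If not, the curve is contracted to a singular point, by the minimality of $\widetilde V$. So $|\Sigma^*|\geq3$, and
$$\sum_{c\in\Sigma^*}\frac1{m_c}=|\Sigma^*|-2+\frac1a+\frac1b\geq1+\frac1a+\frac1b.$$
The points of $\Sigma^*\setminus\Sigma$ contribute at most $\frac12+\frac13$ to the left-hand side. This proves the last inequality. \qed

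\subsection{Rational functions with prescribed ramification.}\label{rational}
The {\it defect} of a partition of $n$ with $p$ parts is $n-p$. A {\it hook} is a partition $(e,1,\dots,1)$. A {\it passport} is a collection of partitions of $n$, attached to distinct points of $\mathbb P^1$, with total defect $2n-2$. It is {\it realizable} if it is the collection of ramification indices of a rational function having no other critical values. By Riemann's existence theorem, this means that there are permutations with these cycle types which have product $1$ and generate a transitive group. The positions of the points play no role.

We use the following theorem of Zannier \cite{Z}; see also \cite[Section 3]{PZ}. {\it A passport consisting of a hook and two more partitions, with $p$ and $q$ parts, is realizable if
\begin{equation}\label{zan}
p+q\leq n/D+1,
\end{equation}
where $D$ is the greatest common divisor of these $p+q$ parts.}

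We also use the operation of {\it splitting a cycle}. If $j\leq e$, then a cycle of length $e+\sum_{i=1}^j(e_i-1)$ is the product of an $e$-cycle and of $j$ pairwise disjoint cycles of lengths $e_1,\dots,e_j$, each meeting the $e$-cycle in one point. Therefore a passport remains realizable if a part $e+\sum(e_i-1)$ is replaced by $e$ and the necessary number of $1$'s, and the partition $(e_1,\dots,e_j,1,\dots,1)$ is added at a new point.

\begin{df}
A rational function $\varphi$ is adapted to $(a,b,\Sigma)$ if its ramification index at every point $x\in\mathbb P^1$ has the form $m_{\varphi(x)}e_x$ with $e_x\in\mathbb N$, and $e_x=1$ whenever $\varphi(x)\notin\Sigma$.
\end{df}

An adapted function has degree $n=kab$ for some $k$. Its defect over $c$ is $n-n/m_c+\sum_{\varphi(x)=c}(e_x-1)$, so the Hurwitz formula takes the form
\begin{equation}\label{RH}
\sum_x(e_x-1)=k(a+b)-2.
\end{equation}

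\begin{lem}\label{hooks}
Let $n=kab$, and let $e_c$, $c\in\Sigma$, be integers such that $1\leq e_c\leq n/m_c$ and $\sum(e_c-1)=k(a+b)-2$. Then there is an adapted function of degree $n$ with the partition $(m_ce_c,m_c,\dots,m_c)$ over each $c\in\Sigma$.
\end{lem}
\proof Put $e_c=1$ for $c\notin\Sigma$. The partitions $(m_ce_c,m_c,\dots,m_c)$ form a passport. Those with $m_c=1$ are hooks. There are at most two others, and their defects are at least $n/2$.

Suppose that at least four partitions are nontrivial. Among the nontrivial ones with $m_c=1$, take the two with the smallest defects. The sum of these two defects is at most $n-1$. Indeed, otherwise every other nontrivial partition would have defect at least $n/2$, and the total defect would be at least $2n$. Replace the two hooks by one hook whose defect is their sum. By splitting a cycle, it suffices to realize the new passport.

So we may assume that there are three partitions, some of which may be trivial. One of them is a hook at a point with $m_c=1$. If one of the other two has a single part, then (\ref{zan}) is obvious. Otherwise each of them has a part equal to its $m_c$, so $D=1$. In this case (\ref{zan}) holds because $p+q-1$ is the largest part of the hook. \qed

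\medskip
The next lemma is needed only in Section 3. Its proof uses weighted trees, as in \cite{PZ}.

\begin{lem}\label{dessin}
For coprime $\alpha,\beta\geq2$ there is a constant $C$ with the following property. Let $(\Pi_0,\Pi_\infty,\Pi_1)$ be a passport of degree $n$ in which one part of $\Pi_1$ is marked. Call exceptional the parts of $\Pi_0$ different from $\beta$, the parts of $\Pi_\infty$ different from $\alpha$, and the unmarked parts of $\Pi_1$ different from $1$. Let $S$ be the sum of the exceptional parts. If $n\geq C(S+1)$, then the passport is realizable.
\end{lem}
\proof It suffices to construct a connected bicoloured plane graph whose black vertices, white vertices and faces have degrees $\Pi_0$, $\Pi_\infty$ and $\Pi_1$, where a face with $2e$ sides has degree $e$ (see \cite[Section 2]{PZ}). By symmetry we may assume that $\beta\geq3$.

Take a path with $S+1$ black and $S+1$ white vertices in alternation. For each exceptional part $e$, attach the following to a separate black vertex of the path:
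\begin{itemize}
\item if $e\in\Pi_\infty$, an edge whose white end has required degree $e$;
\item if $e\in\Pi_0$, a path of two edges whose black end has required degree $e$;
\item if $e\in\Pi_1$, a path of two edges ending at a black vertex of a $2e$-gon.
\end{itemize}
The required degree of every other black vertex is $\beta$, and that of every other white vertex is $\alpha$. No vertex exceeds its required degree.

Suppose that a black vertex lacks $j>0$ edges. Let $L$ be the least multiple of $\alpha$ among $j,j+\beta,j+2\beta,\dots$; then $L<j+\alpha\beta$. Divide $[0,L]$ into white intervals of length $\alpha$, and also into black intervals of lengths $j,\beta,\dots,\beta$. Regard the intervals as vertices, and each unit segment as an edge joining the two intervals that contain it. The two divisions have no common interior point, so we obtain a tree with multiple edges. Attach it by identifying its first black interval with the given vertex. Treat the white vertices in the same way.

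Now all vertices have the required degrees, and the number of edges is $n'\leq C(S+1)$ for some $C=C(\alpha,\beta)$. Counting the edges at the black vertices and at the white vertices, we get $n'\equiv n\pmod{\alpha\beta}$.

The divisions of $[0,\alpha\beta]$ into intervals of length $\alpha$ and of length $\beta$ give a tree with multiple edges, having $\alpha\beta$ edges in all. Its first two edges are parallel. Delete one of these two, delete a bridge of our graph, and join each end of the bridge to the end of opposite colour of the other deleted edge. This adds $\alpha\beta$ edges and preserves all degrees, and the two new edges are bridges. Repeating the operation, we reach $n$ edges.

The blocks of the resulting graph are bridges, bundles of parallel edges, and the given polygons. So it can be drawn in such a way that its bounded faces are these polygons and some digons. By Euler's formula, the number of faces is the number of parts of $\Pi_1$. Hence the number of digons is the number of unmarked $1$'s, and the degree of the outer face is the marked part. \qed

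\section{Proof of Theorems \ref{exist}, \ref{main} and \ref{degree}}

\subsection{Regluing a homogeneous map.}\label{glue}
Let $\varphi$ be a function of degree $n=kab$ adapted to $(a,b,\Sigma)$. Then $\varphi=p^b/q^a$, where $p$ and $q$ are coprime binary forms of degrees $ka$ and $kb$. The map
$$F_0=(p,q):\mathbb C^2\to\mathbb C^2$$
is finite of degree $k^2ab=kn$. It satisfies $\xi\circ F_0=\varphi$ and $F_0(s\mathbf z)=s^k\cdot F_0(\mathbf z)$. We regard $F_0$ as a map from the blowup $L$ of the origin, which is the tautological line bundle over $\mathbb P^1$.

Let $x\in\mathbb P^1$ and $c=\varphi(x)$. Near $x$ there are a coordinate $z$ on $\mathbb P^1$ and a linear coordinate $s$ in the fibres of $L$ such that
\begin{equation}\label{F0}
F_0(s,z)=\pi_c(s^k,z^{e_x}).
\end{equation}
Indeed, the image under $F_0$ of a nonvanishing local section of $L$ lifts through $\pi_c$ to a curve $(t(z),y(z))$ with $t(0)\neq0$ and $\ord y=e_x$. We divide the section by $t(z)^{1/k}$ and take $y^{1/e_x}$ as the new coordinate. In particular, $F_0$ is unramified outside the origin along every line $x$ with $e_x=1$.

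\begin{prop}\label{gluing}
For each $x\in\varphi^{-1}(\Sigma)$, let $P_x\in\mathbb C\{s\}[z]$ be a monic polynomial with $P_x(0,z)=z^{e_x}$. Then there is a germ of a cover $F:(U,o')\to(V,o)$ of degree $k^2ab$ such that the blowup of $U$ at $o'$ is covered by
\begin{itemize}
\item[$(i)$] charts $W_x$ in which $F(s,z)=\pi_{\varphi(x)}(s^k,P_x(s,z))$;
\item[$(ii)$] an open subset $W\subset L$, lying over the complement of small discs around the points of $\varphi^{-1}(\Sigma)$, on which $F=F_0$.
\end{itemize}
The ramification divisor of $F$ is the sum of the divisors $\{\partial P_x/\partial z=0\}$.
\end{prop}
\proof For small $\rho$, the components of the preimages of the discs $\Omega_c$, $c\in\Sigma$, are discs $D_x=\{|z|^{e_x}<\rho\}$ with disjoint closures. Choose a Hermitian norm on $L$ which equals $|s|$ over each $D_x$. Let $W$ be the set of vectors of norm less than $\varepsilon$ lying over the complement of the discs $\{|z|^{e_x}\leq\rho/2\}$. Put
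$$W_x=\{(s,z)\in\mathbb C^2\mid |s|<\varepsilon,\ |P_x(s,z)|<\rho\}.$$

If $\varepsilon$ is small, the critical values of $P_x(s,\cdot)$ have modulus less than $\rho/2$. Then on the {\it collar} $\{|P_x|>\rho/2\}\subset W_x$ there is a holomorphic root $z'=P_x^{1/e_x}$ equal to $z$ for $s=0$. The map $(s,z)\mapsto(s,z')$ is a biholomorphism of the collar onto the part of $W$ lying over $D_x$.

Glue the sets $W_x$ to $W$ by these maps. We obtain a smooth surface $\widehat U$. By (\ref{F0}), the formulas in $(i)$ and $(ii)$ define a holomorphic map $\widehat U\to\mathbb C^2$. The preimage of $o$ is the curve $\{s=0\}$. The gluing maps are the identity on this curve and preserve its equation $s$. So the curve is $\mathbb P^1$ and has the same normal bundle as the zero section of $L$. It is therefore a $(-1)$-curve.

Contracting it, we get a smooth germ $(U,o')$ and a holomorphic map $F$ with $F^{-1}(o)=o'$. Hence $F$ is finite. A point near $o$ lying outside the sets $\xi^{-1}(\Omega_c)$, $c\in\Sigma$, has the same preimages under $F$ and $F_0$. So the degrees of the two maps are equal. The last assertion holds because $\pi_c$ is unramified for $t\neq0$. \qed

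\medskip
Now let $\Sigma$ be the set of directions of $B$, and suppose that $k_0$ divides $k$. To {\it send} a point $x$ with $e_x>1$ to a branch $B_i$ of direction $\varphi(x)$ means to choose a root $\eta$ of $B_i$ and to put
\begin{equation}\label{send}
P_x=z^{e_x}+\widetilde\eta(s).
\end{equation}
If $e_x=1$, we always put $P_x=z$.

\begin{prop}\label{count}
Suppose that every point $x$ with $e_x>1$ is sent to a branch $B_{i(x)}$. Then the germ $F$ of Proposition \ref{gluing} has $\Delta_F=\sum\delta_i(F)B_i$, where
\begin{equation}\label{delta}
\frac{\delta_i(F)\,\omega_i}{m_{c_i}}=\frac1n\sum_{i(x)=i}(e_x-1).
\end{equation}
Moreover, $\deg F\cdot\nvol(V,\Delta_F)=4$.
\end{prop}
\proof We have $R=\sum(e_x-1)R_x$, where $R_x=\{z=0\}\subset W_x$. The map $F$ takes $R_x$ onto $B_i$, where $i=i(x)$. Put $m=m_{c_i}$. The function $t^m$ descends to $\xi^{-1}(\Omega_{c_i})$. It has degree $m\omega_i$ on $\widetilde B_i$, and hence degree $\omega_i$ on $B_i$. Its pullback to $R_x$ is $s^{km}$. So $R_x$ has degree $km/\omega_i$ over $B_i$. Since $\deg F=kn$, this gives (\ref{delta}).

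By (\ref{Aab}), (\ref{RH}) and (\ref{delta}),
$$A_{\Delta_F}(E_{a,b})=a+b-\frac{k(a+b)-2}{k}=\frac2k.$$
Thus $\nvol(V,\Delta_F)\leq4/(k^2ab)=4/\deg F$. The opposite inequality is Lemma \ref{volume}. \qed

\subsection{Choice of the rational function.}

\begin{prop}\label{approx}
Let $B=B_1\cup\dots\cup B_r$ be a reduced curve germ, and let $(V,\sum\delta_iB_i)$ be klt, where $\delta_i\geq0$. Then there are germs of covers $F$ of arbitrarily large degree with branch curve $B$ such that $\delta_i(F)>\delta_i$ for all $i$ and $\deg F\cdot\nvol(V,\Delta_F)=4$.
\end{prop}
\proof If $B=\{v=0\}$ or $B=\{uv=0\}$, take $F=(z,w^k)$ or $F=(z^k,w^k)$ with $k$ large. The bound of Lemma \ref{volume} is attained at $E_{1,k}$ or $E_{1,1}$, respectively. For all other curves we use the coordinates and the notation of Lemma \ref{weights}. Note that all $\lambda_i$ are positive.

Let $k_1$ be large, and put $n_1=k_1ab$. Round each number $n_1\lambda(c)$, $c\in\Sigma$, up or down to an integer $f_c$ so that $\sum f_c=k_1(a+b)$. By (\ref{ineq}), $f_c\leq n_1/m_c$. Equality holds for at most two points $c$, because the sum of $n_1/m_c$ over any three distinct points exceeds $k_1(a+b)$. So we can decrease the numbers $f_c+1$ by a total of $2$ and obtain integers $e_c$ such that
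$$2\leq e_c\leq n_1/m_c,\qquad \sum(e_c-1)=k_1(a+b)-2,\qquad e_c=n_1\lambda(c)+O(1).$$
Let $\varphi_1$ be the adapted function given by Lemma \ref{hooks}.

The number of points $x\in\varphi_1^{-1}(\Sigma)$ with $e_x=1$ is
$$\sum_{c\in\Sigma}\Big(\frac{n_1}{m_c}-e_c\Big)=n_1\Big(\sum_{c\in\Sigma}\frac1{m_c}-\frac1a-\frac1b\Big)+2-|\Sigma|.$$
By the strict inequality in (\ref{ineq}), it is at least two for large $k_1$. Choose the coordinate $x$ on the source so that two of these points are $0$ and $\infty$. Put $\varphi(x)=\varphi_1(x^N)$, where $N$ is a large multiple of $k_0$.

The function $\varphi$ is adapted, with $k=k_1N$ and $n=n_1N$. Over each $c\in\Sigma$ it has $N$ points in $\mathbb C^*$ with $e_x=e_c$. The only other points with $e_x>1$ are $x=0$ and $x=\infty$, where $e_x=N$.

Distribute the $N$ points over $c$ among the branches of direction $c$, sending $N\lambda_i/\lambda(c)+O(1)$ of them to $B_i$. Send the points $0$ and $\infty$ to any branches of the appropriate directions. By (\ref{delta}), the resulting germ satisfies
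$$\frac{\delta_i(F)\,\omega_i}{m_{c_i}}=\lambda_i+O(1/k_1)+O(1/N).$$
So $\delta_i(F)$ tends to $\delta^*_i$ as $k_1$ and $N$ tend to infinity. For large $k_1$ and $N$ we have $\delta_i(F)>\delta_i\geq0$ for all $i$. In particular, the branch curve is the whole of $B$. The equality for the degree is given by Proposition \ref{count}. \qed

\subsection{End of the proofs.}
Theorem \ref{exist} is the case $\delta_i=0$ of Proposition \ref{approx}. Theorem \ref{degree} follows from Lemma \ref{volume} and Proposition \ref{approx}; for $\Delta=0$ in Theorem \ref{main}$(iii)$ we take the identity map.

In Theorem \ref{main}, the implication $(iii)\Rightarrow(ii)$ is trivial. If $(ii)$ holds, then $(Y,\Delta_F)$ is klt by Lemma \ref{average}. So $Y$ is $\mathbb Q$-factorial, and $(Y,\Delta)$ is klt because $\Delta\leq\Delta_F$.

Suppose that $(i)$ holds. There is a finite morphism $Q:(V,o)\to(Y,o)$ from a smooth germ which is unramified outside $o$. The pair $(V,Q^*\Delta)$ is klt \cite[Proposition 5.20]{KM}. If $\Delta=0$, take $F=Q$. Otherwise Proposition \ref{approx} gives a germ of a cover $F'$ with branch curve $\Supp Q^*\Delta$ and with $\Delta_{F'}\geq Q^*\Delta$. For $F=Q\circ F'$ we have
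$$\Delta_F=\frac{Q_*\Delta_{F'}}{\deg Q}\geq\Delta,\qquad\Supp\Delta_F=\Supp\Delta.$$
This proves $(iii)$. \qed

\section{On the monodromy groups of germs with a given branch curve}

\subsection{Proof of Theorem \ref{prim}$(i)$.}
A germ of a cover can be deformed along any equisingular deformation of its branch curve without changing the monodromy \cite[Proposition 3]{Ku1}. So we may assume that $B$ itself is quasi-homogeneous. Then the orbit of the base point under the circle $|t|=1$ is a central element $h$ of $\pi_1(V\setminus B)$.

Let $G_F$ be primitive. If the image of $h$ in $G_F$ is nontrivial, then $G_F$ has a nontrivial centre, and so it is cyclic of prime order. Then $F$ is the quotient map of a reflection group of prime order, and $B$ is smooth, contrary to the assumption.

Thus $h$ acts trivially. Therefore the circle action lifts to $U\setminus F^{-1}(B)$, and it extends to $U$ by Riemann's extension theorem. By Cartan's lemma, it is linear in suitable coordinates $z,w$, with integer weights $a',b'$. These weights are positive, because $z$ and $w$ satisfy monic equations whose other coefficients are functions of $u,v$ vanishing at $o$. So $F$ is given by weighted homogeneous polynomials of degrees $a$ and $b$, and $\deg F=ab/(a'b')\leq ab$. \qed

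\subsection{Proof of Theorem \ref{prim}$(ii)$.}
We use two theorems of Jordan \cite[Theorems 3.3D and 3.3E]{DM} on a primitive group $G\subset\mathbb S_d$.
\begin{itemize}
\item[$(J1)$] If $G$ contains a cycle of prime length at most $d-3$, then $G\supset\mathbb A_d$.
\item[$(J2)$] If $G$ contains a nontrivial element moving at most $m$ points, and $d$ is sufficiently large in terms of $m$, then $G\supset\mathbb A_d$.
\end{itemize}

If $B$ has a singular branch, choose coordinates and weights $a,b\geq2$ so that the initial form of this branch is a power of $u^b-v^a$. In this case put $\alpha=a$. If all branches are smooth, then two of them are tangent, since $B$ is not an ordinary multiple point. Choose coordinates in which they are $v=0$ and $v=u^b$ with $b\geq2$, and put $a=1$, $\alpha=b+1$. In both cases $1\in\Sigma$, and $\infty\in\Sigma$ if $a=1$.

The initial form of the equation of $B$ is not reduced, since otherwise $B$ would be equisingular to the curve given by this form. Hence the branches of some direction $c_*$ have, taken together, two distinct roots $\eta_1$ and $\eta_2$. Put $\mu=k_0\ord_t(\eta_2-\eta_1)\in\mathbb N$.

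Choose a prime $\ell_1>\max(\mu,3)$, large in terms of $B$. Put $M=k_0\ell_1ab$ and fix a prime $g>M$. Finally, let $\ell_2$ be a prime which is large in terms of all these numbers, and put
$$k=k_0\ell_1\ell_2,\qquad n=kab=M\ell_2.$$

\begin{lem}\label{phi}
There is an adapted function $\varphi$ of degree $n$ with the following properties:
\begin{itemize}
\item[$(i)$] over each $c\in\Sigma$ there is a point with $e_x=1$, and there are at least as many points with $e_x=g$ as there are branches of direction $c$;
\item[$(ii)$] over $c_*$ there are points $x_1,x_2$ with $e_{x_1}=\ell_1$ and $e_{x_2}=\ell_2$;
\item[$(iii)$] the monodromy group of $\varphi$ contains $\mathbb A_n$.
\end{itemize}
\end{lem}
\proof We prescribe the following points with $e_x>1$:
\begin{itemize}
\item for each branch $B_i$, one point over $c_i$ with $e_x=g$;
\item $j$ more points over $1$ with $e_x=g$, where $j\in\{0,1,2\}$;
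\item the points $x_1,x_2$, and, if $c_*\neq1$, one point over $1$ with $e_x=\ell_2$;
\item if $a=1$, as many points over $\infty$ with $e_x=\alpha$ as possible, subject to leaving an unramified point there;
\item one marked point over $1$, whose index $e^*$ is determined by (\ref{RH}).
\end{itemize}
Increasing $j$ by $1$ decreases $e^*$ by $g-1$. So we can choose $j$ in such a way that
\begin{equation}\label{estar}
\ell_2\nmid e^*,\qquad \ell_2\nmid e^*+\ell_1.
\end{equation}

Below, $O(1)$ denotes a quantity bounded independently of $\ell_2$. By (\ref{RH}),
$$\Big|e^*-n\Big(\frac1\alpha+\frac1b\Big)\Big|\leq2\ell_2+O(1),\qquad\text{where}\quad\frac1\alpha+\frac1b\leq\frac56.$$
Since $n/\ell_2=M$ is large, we have $e^*>\ell_2$, and there is room for a point with $e_x=1$ over every $c$. Thus we have a passport.

Remove the partitions over the points $c\neq0,1,\infty$, and add their defects to $e^*$ at the expense of the parts equal to $1$. For the resulting passport, the sum of the exceptional parts in the sense of Lemma \ref{dessin}, with $\beta=b$, is at most $(ab+1)\ell_2+O(1)$. So it is realizable when $M$ is large. By splitting the marked cycle we realize the original passport. It remains to prove $(iii)$.

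Suppose that $\varphi=\psi\circ\chi$, where both functions have degree at least $2$. Exactly one point over $1$ has index divisible by $\ell_2$, and this index is $\ell_2$. If $\psi$ were ramified at the $\chi$-image of this point, then the point would be the only one in its $\chi$-fibre and $\chi$ would be unramified there, which is impossible. So $\chi$ has index $\ell_2$ at this point. Hence $\deg\psi\leq M<\ell_2$, and $\ell_2$ divides $\deg\chi$.

Let $y$ be a critical point of $\psi$, of index $e\leq M$, lying over a point other than $0$ and $\infty$. The indices of $\varphi$ at the points of $\chi^{-1}(y)$ are divisible by $e$, so they are different from $1$, $g$ and $\ell_2$. Their sum is therefore $\ell_1$, $e^*$ or $e^*+\ell_1$. But the sum equals $e\deg\chi$, which is divisible by $\ell_2$. This is impossible by (\ref{estar}).

So $\psi$ is branched only over $0$ and $\infty$, and it is totally ramified there. Its degree then divides all indices of $\varphi$ over $0$ and $\infty$. These include the coprime numbers $b$ and $a$, a contradiction.

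Thus the monodromy group of $\varphi$ is primitive. A power of the monodromy around $1$ is an $\ell_2$-cycle, and $(J1)$ gives $(iii)$. \qed

\medskip
We apply Proposition \ref{gluing} to $\varphi$. Send the points other than $x_1,x_2$ with $e_x>1$ to branches of $B$ as in (\ref{send}), in such a way that every branch is used. For $j=1,2$ put
$$P_{x_j}=z^{\ell_j}-\theta_j(s)z^{\ell_j-1}+\widetilde\eta_1(s),\qquad\text{where}\quad \theta_j^{\ell_j}=\frac{\ell_j^{\ell_j}}{(\ell_j-1)^{\ell_j-1}}\,(\widetilde\eta_1-\widetilde\eta_2).$$
The series $\widetilde\eta_1-\widetilde\eta_2$ is $s^{\mu\ell_1\ell_2}$ times a unit of $\mathbb C\{s^{\ell_1\ell_2}\}$. So $\theta_j$ exists, and it is $s^{\mu\ell_1\ell_2/\ell_j}$ times a unit of the same ring. The polynomial $P_{x_j}(s,\cdot)$, $s\neq0$, has two critical points, of indices $\ell_j-1$ and $2$, with values $\widetilde\eta_1(s)$ and $\widetilde\eta_2(s)$. We obtain a germ of a cover $F$ of degree $d=kn$ with branch curve $B$.

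Let $\zeta_j$ be a primitive $\ell_j$-th root of unity. Then $\zeta_j'=\zeta_j^{\mu\ell_1\ell_2/\ell_j}$ is also primitive, and
$$\iota_j:(s,z)\mapsto(\zeta_js,\zeta_j'z)$$
is an automorphism of $W_{x_j}$ with $F\circ\iota_j=F$. It is given by the same formula in the coordinates $(s,z')$ of the collar.

We now describe some elements of $G_F$. Let $V$ be a small ball, and let $V^\circ\subset V\setminus o$ be the complement of the sets $\pi_c(\{|y|\leq\rho/2\})$, $c\in\Sigma$. Over $V^\circ$ the map $F$ coincides with $F_0$. So a general fibre is divided into $n$ {\it columns}, its intersections with the fibres of $L$. The columns are the orbits of the group $Z$ of $k$-th roots of unity acting by scalars.

Let $H\subset G_F$ be the image of $\pi_1(V^\circ)$. It is transitive, since $F_0^{-1}(V^\circ)$ is connected. It contains $Z$ as a central subgroup, generated by the monodromy of a circle orbit. It acts on the columns as the monodromy group of $\varphi$. We identify different fibres along paths in $V^\circ$, which preserves the action of $Z$.

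For $c\in\Sigma$ and small $t\neq0$, consider the disc $T_c=\pi_c(\{t\}\times\{|y|<\rho\})$, with a base point in $T_c\cap V^\circ$. Its preimage in $W_x$, where $\varphi(x)=c$, consists of $km_c$ discs $\{s=\mathrm{const}\}$, each of degree $e_x$ over $T_c$. In the collar, the columns are given by $z'=\mathrm{const}$, and $Z$ acts on the coordinate $s$. So the $e_x$ points of the fibre lying in one disc belong to distinct columns. Consequently,
\begin{itemize}
\item[$(*)$] if an element of $\pi_1(T_c\setminus B)$ moves a point of the fibre, then it moves it to another column.
\end{itemize}

Fix $s_0$ with $s_0^k=t$. Let $\gamma_1,\gamma_2$ be the members of a geometric base of $\pi_1(T_{c_*}\setminus B)$ which go around the points $y=\widetilde\eta_1(s_0)$ and $y=\widetilde\eta_2(s_0)$. Let $\tau\in G_F$ be the image of their commutator. It is trivial on every disc which is not branched over both points.

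The discs branched over both points lie in $W_{x_1}$ and $W_{x_2}$, and they include the disc $s=s_0$ in each of these charts. On such a disc, $\gamma_1$ and $\gamma_2$ act, in some order, as an $(\ell_j-1)$-cycle and a transposition which generate a transitive group. Their supports have exactly one common point, so $\tau$ acts there as a $3$-cycle. The part of the support of $\tau$ lying in $W_{x_j}$ is invariant under $\iota_j$.

\begin{lem}\label{primitive}
The group $G_F$ is primitive.
\end{lem}
\proof Consider a system of blocks. Since $H$ is primitive on the columns, either $Z$ is transitive on the blocks, or every block is contained in a column.

Suppose that $Z$ is transitive on the blocks. Then an element of $H$ which fixes one block fixes all of them, because it commutes with $Z$. A loop running along the boundary of $T_c$ has a fixed point in the fibre, by Lemma \ref{phi}$(i)$. These loops generate $\pi_1(V^\circ)$ as a normal subgroup, since $V\setminus o$ is simply connected. So $H$ acts trivially on the blocks, and there is only one block.

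Suppose that the blocks are contained in the columns. Then they are the orbits of a subgroup $Z'\subset Z$. By $(*)$, an element of $\pi_1(T_c\setminus B)$ which fixes a point fixes the whole block of this point pointwise. So the supports of such elements are $Z'$-invariant.

Consider a point $x$ with $P_x$ of the form (\ref{send}), and put $c=\varphi(x)$. For $\zeta\in Z$, the disc $s=\zeta s_0$ in $W_x$ is totally ramified over the point $y=\widetilde\eta(\zeta s_0)$ of $T_c$ and unramified elsewhere. The support of a loop around $y=\widetilde\eta(s_0)$ is $Z'$-invariant, so $\widetilde\eta(\zeta s_0)=\widetilde\eta(s_0)$ for all $\zeta\in Z'$. Since $s_0$ is small and nonzero, the series $\widetilde\eta$ is $Z'$-invariant. This holds for a root of every branch. By the definition of $k_0$, the order of $Z'$ divides $k/k_0=\ell_1\ell_2$.

If $\zeta_j\in Z'$, then the support of $\tau$ in $W_{x_j}$ is invariant under both $\zeta_j$ and $\iota_j$. So it is invariant under $(s,z')\mapsto(s,\zeta_j'z')$. This map permutes cyclically the $\ell_j$ points of the fibre in the disc $s=s_0$. But $\tau$ moves exactly three of them, and $\ell_j>3$. Hence $Z'$ is trivial, and the blocks are points. \qed

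\medskip
It remains to find an element with small support. Put $m=m_{c_*}$. The support of $\tau$ has at most $3km$ points in $W_{x_2}$, and $\iota_2$ permutes the columns of this chart in orbits of length $\ell_2$. So each of these columns contains at most $3km/\ell_2\leq3M$ points of the support.

Let $\Lambda$ be the set of columns meeting the support of $\tau$, and fix $K\in\Lambda$ lying in $W_{x_2}$. We have $|\Lambda|\leq m(\ell_1+\ell_2)<n/2$. By Lemma \ref{phi}$(iii)$, there is $\sigma\in H$ such that $\sigma K=K$ and $\sigma\Lambda\cap\Lambda=\{K\}$. Multiplying $\sigma$ by an element of $Z$, we may assume that the supports of $\tau$ and $\tau'=\sigma\tau\sigma^{-1}$ have a common point $p\in K$.

By $(*)$, the point $\tau p$ lies in a column of $\Lambda\setminus\{K\}$, and $\tau'p$ lies in a column of $\sigma\Lambda\setminus\{K\}$. Therefore
$$\tau'\tau p=\tau p\neq\tau'p=\tau\tau'p,$$
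and the commutator of $\tau$ and $\tau'$ is nontrivial. The supports of $\tau$ and $\tau'$ have at most $3M$ common points, so the commutator moves at most $9M$ points. The number $M$ does not depend on $\ell_2$, while $d$ tends to infinity with $\ell_2$. By Lemma \ref{primitive} and $(J2)$, we have $G_F\supset\mathbb A_d$ for all sufficiently large primes $\ell_2$. \qed

\subsection{The alternating groups.}

\begin{prop}\label{alt}
Let $d\geq3$. The group $\mathbb A_d$ is the monodromy group of a $d$-sheeted germ of a cover if and only if $d\neq4$.
\end{prop}
\proof For odd $d$ and for $d=4$ this is proved in \cite{Ku1}. Let $d=2i+2$ with $i\geq2$. Define $F$ by $u=zw$ and
$$v=-\frac{w^2}2-\frac{2wz^i}{i-1}-\frac{2wz^{i+1}}{i}+\frac{z^{2i}}{2i}+\frac{2z^{2i+1}}{2i+1}+\frac{z^{2i+2}}{2i+2}.$$
The function $v$ has orders $2$ and $2i$ on the coordinate axes, so $\deg F=d$. Up to sign, the Jacobian is
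$$z\frac{\partial v}{\partial z}-w\frac{\partial v}{\partial w}=(w-z^i-z^{i+1})^2.$$
Thus $F$ has ramification index $3$ along the smooth curve $w=z^i+z^{i+1}$. In terms of the parameter $s=z(1+z)^{1/(i+1)}$ on this curve,
$$u=s^{i+1},\qquad v=-\frac{(i+1)^2}{2i(i-1)}\,s^{2i}+\Big(\frac2{2i+1}-\frac2i\Big)s^{2i+1}+\dots$$
Both displayed coefficients are nonzero, so the curve is mapped birationally onto its image. Therefore the loops around the branch curve act as $3$-cycles. A transitive subgroup of $\mathbb S_d$ generated by $3$-cycles is $\mathbb A_d$. \qed

\end{document}
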